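\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HOM}{\mathscr{H}om}
\newcommand{\ch}{\textnormal{ch}}
\newcommand{\chh}{\textnormal{ch}^{\textnormal{H}}}
\newcommand{\td}{\textnormal{td}}
\newcommand{\rk}{\textnormal{rank}}
\newcommand{\vir}{\textnormal{vir}}
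\newcommand{\quot}{\textnormal{Quot}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Residues and Virasoro Constraints for Quot schemes]
{Residues and Virasoro Constraints for \\ Quot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle on a smooth complex projective curve.
Rasul proved the Virasoro constraints for the Quot schemes $\quot_{r,d}(E)$
using Joyce's wall-crossing formula and vertex algebras.
We give a short proof which uses neither.
After deforming $E$ to a sum of line bundles, the localization method of Marian and Oprea
writes every descendent integral as a sum of residues,
and the constraints follow from one integration by parts.
The proof also gives a torus-equivariant form of the constraints.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $N$ on a smooth complex projective curve $C$ of genus $g$.
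For integers $0\leqslant r<N$ and $d$, the quotients of $E$ having rank $r$ and degree $d$
form a projective scheme $\quot_{r,d}(E)$.
Marian and Oprea \cite{MO07} equipped this scheme with a virtual fundamental class,
see also \cite{Gil11}.
For trivial $E$, they showed that torus localization reduces tautological integrals
to integrals over symmetric powers of $C$, and they deduced the Vafa-Intriligator formula.

The Virasoro constraints are a system of linear relations among tautological integrals.
For moduli spaces of sheaves and of pairs, they were conjectured in general by
Bojko, Lim and Moreira \cite{BLM24}.
The cases proved in \cite{BLM24} include symmetric powers of curves, by direct computation,
and semistable bundles on curves and punctual Quot schemes, by wall-crossing.
The constraints for $\quot_{r,d}(E)$ with $0<r<N$ are due to Rasul \cite[Theorem 5.9]{Ras26}.
That proof, the only one we know of, first sets up Joyce's theory \cite{Joy21}
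for a category of pairs and derives a wall-crossing formula for the Quot scheme.
It then lifts the formula to a vertex algebra on the homology of a stack of pairs of complexes.
Finally, it applies two main results of \cite{BLM24}: the description of the
Virasoro operators by a conformal element, and the constraints for Joyce's classes of
semistable bundles.

In this article, we prove Rasul's theorem directly.
Let $\D^C$ be the descendent algebra, let $L_m$ be the Virasoro operators on it,
and let $\xi_{\K^\vee}$ be the realization of descendents by the dual of the universal kernel.
These are defined in Section \ref{section objects}.

\begin{theorem*}[Theorem \ref{theorem virasoro}]
For every $E$, $0\leqslant r<\rk(E)$ and $d$, we have
$$\int\limits_{[\quot_{r,d}(E)]^\vir}\xi_{\K^\vee}(L_m(D))=0
\quad\text{ for all } m\geqslant 0,\ D\in\D^C\,.$$
\end{theorem*}

By deformation invariance, we may take $E$ to be a sum of line bundles.
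Then $\T=(\C^*)^N$ acts, and the equivariant integral $\langle D\rangle_\T$ of a descendent
is a polynomial in the equivariant parameters $w_1,\dots,w_N$.
We obtain the theorem by putting $w=0$ in the following identity.
Here $L_m^w$ is an explicit operator, polynomial in $w$, which equals $L_m$ at $w=0$.

\begin{theorem*}[Theorem \ref{theorem equivariant}]
If $E$ is a direct sum of line bundles, then
$$\big\langle L_m^w(D)\big\rangle_\T
=\sum_{a=1}^N w_a^{m+1}\frac{\partial}{\partial w_a}\langle D\rangle_\T
\quad\text{ for all } m\geqslant 0,\ D\in\D^C\,.$$
\end{theorem*}

The advantage of this identity is that it holds for the contribution of each fixed component
separately. Such a contribution is a residue in the Chern roots $x_i$ of $\K^\vee$,
and the identity is integration by parts for the vector field $z^{m+1}\partial/\partial z$,
applied to the $x_i$ and the $w_a$ at the same time.
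Apart from Grothendieck-Riemann-Roch, the proof uses three standard facts:
deformation invariance of the virtual class, virtual localization,
and Poincar\'e's formula on the Jacobian.

Both steps have precedents.
The localization computation is that of \cite[Section 3]{MO07},
with the trivial bundle replaced by a split bundle, and we include it in full.
Integration by parts along $\sum_i x_i^{m+1}\partial/\partial x_i$ is the usual derivation
of Virasoro constraints for matrix integrals \cite{MM90},
and the operator $\sum_a w_a^{m+1}\partial/\partial w_a$ is familiar from the
conformal Ward identities \cite{BPZ84}.
Localization was used to prove Virasoro constraints in Gromov-Witten theory in \cite{Giv01},
and to check cases of the constraints for sheaves on toric surfaces in \cite{vB21}.
What we add is the equivariant identity above and the resulting proof for Quot schemes.
The wall-crossing formula of \cite{Ras26} is a separate statement,
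which is neither used nor reproved here.

Section \ref{section objects} contains the definitions and the three facts just mentioned.
In Section \ref{section computing}, we write the descendent integrals as residues.
In Section \ref{section virasoro}, we prove the two theorems.
In Section \ref{section intersections}, we recover two results of \cite{Ras26}
on virtual intersection numbers.

\section{Required Objects and Results}\label{section objects}

Cohomology is taken with complex coefficients, and $\eta\in H^2(C)$ is the class of a point.
For any $X$, we write $\pi:C\times X\to X$ for the projection.
Pullbacks are omitted from the notation.
Let
$$0\to\K\to E\to\Q\to0$$
be the universal sequence on $C\times\quot_{r,d}(E)$.
The sheaf $\K$ is locally free of rank $n:=N-r$,
and $\K^\vee$ has degree $d^\vee:=d-\deg(E)$ along $C$.
The virtual class comes from the natural perfect obstruction theory with
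virtual tangent complex $R\pi_*\HOM(\K,\Q)$,
see \cite[Theorem 1]{MO07} and \cite[Section 2.3]{Gil11}.
The next two definitions are those of \cite{BLM24} and \cite[Section 5]{Ras26}.

\begin{definition}[Descendent Algebra]
The algebra $\D^C$ is the free supercommutative $\C$-algebra on symbols $\chh_l(\gamma)$,
where $l\geqslant0$ and $\gamma\in H^\bullet(C)$, taken to be linear in $\gamma$.
For $\gamma\in H^{p,q}(C)$, the symbol $\chh_l(\gamma)$ has degree $2l-p+q$, and the formula
$$\xi_{\K^\vee}(\chh_l(\gamma))=\pi_*\big(\ch_{l+1-p}(\K^\vee)\,\gamma\big)$$
defines a homomorphism of graded algebras $\xi_{\K^\vee}:\D^C\to H^\bullet(\quot_{r,d}(E))$.
We put
$$\langle D\rangle:=\int_{[\quot_{r,d}(E)]^\vir}\xi_{\K^\vee}(D)\,.$$
\end{definition}

\begin{definition}[Virasoro operators]
For $m\geqslant0$, let $L_m(D)=R_m(D)+T_m\,D$, where $R_m$ is the even derivation with
$$R_m(\chh_l(\gamma))=l(l+1)\cdots(l+m)\,\chh_{l+m}(\gamma)$$
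and
$$T_m=(1-g)\sum_{s+t=m}s!\,t!\,\chh_s(\eta)\,\chh_t(\eta)-m!\,\chh_m\big(\ch(E)\,\td(C)\big)\,.$$
\end{definition}

In the cited articles, $\D^C$ is completed with respect to the degree.
This makes no difference to the constraints,
since $L_m$ is homogeneous and only one degree contributes to $\langle-\rangle$.

We index descendents by polynomials in one variable $z$.
For $f=\sum_l c_lz^l$, let
$$\tau(f,\gamma):=\sum_l c_l\,l!\,\chh_l(\gamma)\,.$$
Since $l!\cdot l(l+1)\cdots(l+m)=l\cdot(l+m)!$, the definitions become
\begin{align}
R_m(\tau(f,\gamma))&=\tau(z^{m+1}f',\gamma)\,,\label{equation R}\\
T_m&=(1-g)\sum_{s+t=m}\tau(z^s,\eta)\,\tau(z^t,\eta)-\tau\big(z^m,N+\chi(E)\eta\big)\,.
\label{equation T}
\end{align}

We will use the following known results.

\subsection*{Deformation invariance}
Let $\mathcal E$ be a vector bundle on $C\times\mathbb A^1$.
The integral over $[\quot_{r,d}(\mathcal E_t)]^\vir$ of a fixed polynomial in the
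K\"unneth components of the Chern classes of $\K^\vee$ does not depend on $t\in\mathbb A^1$.
This is the base change property of virtual classes \cite[Proposition 7.2]{BF97}
for the relative Quot scheme, see \cite[Remark 3]{MO07} and \cite[Section 2.4]{Gil11}.

\subsection*{Virtual localization}
Let a torus $\T$ act linearly on a projective scheme $X$ with an equivariant
perfect obstruction theory.
On a component $Z$ of the fixed scheme, the fixed part of the virtual tangent complex
defines a class $[Z]^\vir$. Let $\cN_Z$ denote the moving part. By \cite{GP99},
\begin{equation}\label{equation localization}
\int_{[X]^\vir}\alpha=\sum_Z\int_{[Z]^\vir}\frac{\alpha|_Z}{e_\T(\cN_Z)}
\qquad\text{ for }\alpha\in H^\bullet_\T(X)\,.
\end{equation}
(The formula is stated there for $\C^*$. It follows for $\T$ by restriction to
generic one-parameter subgroups.)

\subsection*{Poincar\'e's formula}
Let $J$ be the Jacobian of $C$ and let $\theta\in H^{1,1}(J)$ be the theta class.
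For $k\geqslant0$, let $u:C^{(k)}\to J$ be an Abel-Jacobi map of the symmetric power,
and let $\cD\subset C\times C^{(k)}$ be the universal divisor. Then
\begin{equation}\label{equation divisor}
c_1(\cO(\cD))=y+\beta+k\eta\,,\qquad \beta^2=-2\eta\theta\,.
\end{equation}
Here $y\in H^2(C^{(k)})$ is the class of the divisors containing a given point,
and $\beta\in H^1(C)\otimes H^1(J)$ is the mixed K\"unneth component of the
first Chern class of a Poincar\'e bundle.
In particular, $\beta$ has Hodge type $(1,1)$.
For $j\leqslant k$, the class $y^j$ is represented by $C^{(k-j)}$, and Poincar\'e's formula gives
$$u_*(y^j)=\frac{\theta^{g-k+j}}{(g-k+j)!}\qquad\text{ for all } j\geqslant0\,,$$
where the right side is zero if $g-k+j<0$.
See \cite[Sections I.5, VII.2 and VIII.2]{ACGH85}.
Equivalently, for every power series $\phi$ with coefficients in $H^\bullet(J)$,
\begin{equation}\label{equation poincare}
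\int_{C^{(k)}}\phi(y)=\res_{z=0}\int_J\phi(z)\,z^{-(k+1-g)}\exp(\theta/z)\,.
\end{equation}

\section{Computing descendent integrals for a split bundle}\label{section computing}

In this section, $E=M_1\oplus\cdots\oplus M_N$ is a sum of line bundles.
The torus $\T=(\C^*)^N$ scales the summands, so it acts on $\quot_{r,d}(E)$,
on the universal sequence and on the obstruction theory.
We write $H^\bullet_\T(\mathrm{pt})=\C[w]=\C[w_1,\dots,w_N]$, where $M_a$ has weight $-w_a$.
Using equivariant Chern characters in the definition of $\langle-\rangle$,
we get a $\C[w]$-linear map
$$\langle-\rangle_\T:\D^C[w]\to\C[w]\,.$$
Its values are polynomials because the Quot scheme is proper,
and it specializes to $\langle-\rangle$ at $w=0$.

A $\T$-invariant family of subsheaves of $E$ is the direct sum of its weight spaces,
and a subsheaf of $M_a$ is either zero or given by an effective divisor.
Hence the components of the fixed scheme are the products
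$$Z=\prod_{i\in I}C^{(k_i)}\,,$$
where $I\subset\{1,\dots,N\}$ has $n$ elements, $k_i\geqslant0$,
and the numbers $d_i:=k_i-\deg(M_i)$ add up to $d^\vee$.
Let us fix $Z$. From now on, the indices $i,j$ run over $I$ and the index $a$ runs over
$\{1,\dots,N\}$. A subscript $i$ on $\cD,y,\beta,\theta$ refers to the $i$-th factor.
On $C\times Z$, we have $\K^\vee=\bigoplus_i\cL_i$ with $\cL_i=M_i^\vee(\cD_i)$.
Put $x_i=w_i+y_i$. By \eqref{equation divisor},
\begin{equation}\label{equation ch}
c_1^\T(\cL_i)=x_i+\beta_i+d_i\eta\,,\qquad
\ch^\T(\cL_i)=e^{x_i}\big(1+\beta_i+(d_i-\theta_i)\eta\big)\,.
\end{equation}

We now treat the $x_i$ as free variables and work in the algebra
$$A:=\C\Big[x_i,\ w_a,\ \frac1{x_i-w_a},\ \frac1{x_i-x_j}\ (i\neq j)\Big]\otimes H^\bullet(J^I)\,.$$
For $\gamma\in H^1(C)$, let $\beta_i(\gamma):=\pi_*(\beta_i\gamma)$,
a class in $H^1$ of the $i$-th factor of $J^I$.
As $\beta$ has type $(1,1)$, the map $\gamma\mapsto\beta_i(\gamma)$ preserves Hodge types.
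Define a homomorphism of $\C[w]$-algebras $\D^C[w]\to A$, written $D\mapsto D_Z$, by
\begin{equation}\label{equation restriction}
\tau(f,\gamma)_Z=\sum_{i}
\begin{cases}
f(x_i)&\text{ if }\gamma=\eta\,,\\
f(x_i)\,\beta_i(\gamma)&\text{ if }\gamma\in H^{0,1}(C)\,,\\
f'(x_i)\,\beta_i(\gamma)&\text{ if }\gamma\in H^{1,0}(C)\,,\\
d_i\,f(x_i)-f'(x_i)\,\theta_i&\text{ if }\gamma=1\,.
\end{cases}
\end{equation}
Comparison with \eqref{equation ch} shows that the substitution $x_i=w_i+y_i$
turns $D_Z$ into the restriction to $Z$ of the equivariant class $\xi_{\K^\vee}(D)$.

For $G\in A$, define a rational function of $w$ by
$$\Phi_Z(G):=\res_{x_i=w_i,\ i\in I}\ \int_{J^I}G\,.$$
Here the $w_a$ are taken pairwise distinct, and the residue is the contour integral
over a product of small circles, one around each $w_i$.
Finally, put $\chi_{ia}:=d_i+\chi(M_a)$ and
\begin{equation}\label{equation Omega}
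\Omega_Z:=\prod_{i\neq j}(x_i-x_j)^{1-g}\cdot
\prod_{i,a}(x_i-w_a)^{-\chi_{ia}}\exp\Big(\frac{\theta_i}{x_i-w_a}\Big)\,.
\end{equation}
Since $\theta_i$ is nilpotent, $\Omega_Z$ is an even invertible element of $A$.

\begin{proposition}[cf. {\cite[Section 3]{MO07}}]\label{proposition residue}
For every $D\in\D^C[w]$,
$$\langle D\rangle_\T=(-1)^{(n-1)d^\vee}\sum_Z\Phi_Z(D_Z\,\Omega_Z)\,.$$
\end{proposition}

\begin{proof}
We apply \eqref{equation localization}.
The fixed part of $R\pi_*\HOM(\K,\Q)$ on $Z$ is $\bigoplus_i\pi_*\cO_{\cD_i}(\cD_i)$,
which is the tangent bundle of $Z$. So $[Z]^\vir=[Z]$.
The moving part has $K$-theory class
$$\cN_Z=\sum_{i}\sum_{a\neq i}R\pi_*(\cL_i\otimes M_a)-\sum_{i\neq j}R\pi_*(\cL_i\otimes\cL_j^\vee)\,.$$

Let $\cL$ be any of the line bundles in this sum.
Write its K\"unneth decomposition as $c_1^\T(\cL)=x+b+c\,\eta$, and let $b^2=-2\eta\vartheta$.
By Grothendieck-Riemann-Roch, $\ch^\T(R\pi_*\cL)=e^x(c+1-g-\vartheta)$.
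Thus $R\pi_*\cL$ is the product of the line bundle $\cL|_{\mathrm{pt}\times Z}$,
whose first Chern class is $x$, and a class of weight zero with Chern character $c+1-g-\vartheta$.
The latter has total Chern class $\exp(-\vartheta)$. Therefore
$$e_\T(R\pi_*\cL)=x^{c+1-g}\exp(-\vartheta/x)\,.$$
For $\cL=\cL_i\otimes M_a$, this is the inverse of the factor $(i,a)$ of \eqref{equation Omega}.
For $\cL=\cL_i\otimes\cL_j^\vee$, we have $x=x_i-x_j$ and $c=d_i-d_j$.
Exchanging $i$ and $j$ changes the signs of $x,b,c$ and preserves $\vartheta$.
So the exponentials for $(i,j)$ and $(j,i)$ cancel, and the product of these two Euler classes is
$$(-1)^{d_i+d_j}(x_i-x_j)^{1-g}(x_j-x_i)^{1-g}\,.$$
It follows that $1/e_\T(\cN_Z)$ is $(-1)^{(n-1)d^\vee}$ times the product \eqref{equation Omega}
with the factors $a=i$ left out, expanded as a power series in the $y_i=x_i-w_i$.
Now integrate over each $C^{(k_i)}$ using \eqref{equation poincare}.
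Since $\chi_{ii}=k_i+1-g$, this supplies exactly the factors $a=i$.
\end{proof}

\section{Virasoro Constraints on Quot schemes}\label{section virasoro}

We keep the notation of Section \ref{section computing} and fix $m\geqslant0$. Let
$$h(z,v):=\frac{z^{m+1}-v^{m+1}}{z-v}=\sum_{s+t=m}z^sv^t\,.$$
Then $h(z,z)=(m+1)z^m$, and differentiating $(z-v)h(z,v)$ in $z$ gives
\begin{equation}\label{equation h}
\frac{h(z,z)-h(z,v)}{z-v}=\partial_zh(z,v)\,.
\end{equation}

\begin{definition}[Equivariant Virasoro operators]
For $D\in\D^C$, let $L_m^w(D):=R_m(D)+T_m^w\,D\in\D^C[w]$, where
$$T_m^w:=(1-g)\sum_{s+t=m}\tau(z^s,\eta)\,\tau(z^t,\eta)
-\sum_{a}\tau\big(h(z,w_a),\,1+\chi(M_a)\eta\big)\,.$$
\end{definition}

As $h(z,0)=z^m$, equation \eqref{equation T} shows that $L_m^w$ specializes to $L_m$ at $w=0$.

Let $P_i$ be the operator on $H^\bullet(J^I)=H^\bullet(J)^{\otimes I}$ which multiplies
a tensor by $p$ if its $i$-th factor lies in $H^{p,q}(J)$.
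It is an even derivation, because Hodge types add under cup product.
We define even derivations of $A$ by
$$\ell_m:=\sum_aw_a^{m+1}\frac{\partial}{\partial w_a}\,,\qquad
\delta:=\ell_m+\sum_i\Big(x_i^{m+1}\frac{\partial}{\partial x_i}+h(x_i,x_i)\,P_i\Big)\,.$$
In other words, $\delta$ moves all the variables by the vector field $z^{m+1}\partial/\partial z$,
and holomorphic one-forms on the $i$-th Jacobian transform like $dx_i$. We also put
$$\kappa:=(1-g)\sum_ih(x_i,x_i)\,.$$

\begin{lemma}\label{lemma delta}
For $D\in\D^C$ and $G\in A$, we have
\begin{enumerate}
\item $\delta(D_Z)=(R_m(D))_Z$\,,
\item $(\delta+\kappa)\,\Omega_Z=(T_m^w)_Z\,\Omega_Z$\,,
\item $\Phi_Z\big((\delta+\kappa)G\big)=\ell_m\,\Phi_Z(G)$\,.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\delta$ and $R_m$ are derivations, we may take $D=\tau(f,\gamma)$ with $f\in\C[z]$.
Each term of \eqref{equation restriction} is of the form $f(x_i)\alpha$ or $f'(x_i)\alpha$,
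for a class $\alpha$ on the $i$-th Jacobian which does not depend on $f$.
In the first case $P_i\alpha=0$, and in the second case $P_i\alpha=\alpha$.
Writing $\tilde f=z^{m+1}f'$, we get in the two cases
\begin{align*}
\delta\big(f(x_i)\alpha\big)&=x_i^{m+1}f'(x_i)\,\alpha=\tilde f(x_i)\,\alpha\,,\\
\delta\big(f'(x_i)\alpha\big)&=\big(x_i^{m+1}f''(x_i)+(m+1)x_i^mf'(x_i)\big)\alpha
=\tilde f'(x_i)\,\alpha\,.
\end{align*}
So $\delta$ replaces $f$ by $\tilde f$, as does $R_m$ by \eqref{equation R}.

(2) If $z$ and $v$ are any two of the variables $x_i,w_a$, then $\delta(z-v)=h(z,v)\,(z-v)$.
Also $\delta\theta_i=h(x_i,x_i)\,\theta_i$. So by \eqref{equation h},
$$\delta\Big(\frac{\theta_i}{x_i-w_a}\Big)
=\frac{h(x_i,x_i)-h(x_i,w_a)}{x_i-w_a}\,\theta_i=(\partial_zh)(x_i,w_a)\,\theta_i\,.$$
The logarithmic derivative of \eqref{equation Omega} is therefore
$$\frac{\delta\,\Omega_Z}{\Omega_Z}=(1-g)\sum_{i\neq j}h(x_i,x_j)
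-\sum_{i,a}\Big(\chi_{ia}\,h(x_i,w_a)-(\partial_zh)(x_i,w_a)\,\theta_i\Big)\,.$$
Adding $\kappa$ extends the first sum to all pairs $(i,j)$.
The result is $(T_m^w)_Z$, because \eqref{equation restriction} and $\chi_{ia}=d_i+\chi(M_a)$ give
\begin{align*}
\sum_{i,j}h(x_i,x_j)&=\sum_{s+t=m}\tau(z^s,\eta)_Z\,\tau(z^t,\eta)_Z\,,\\
\sum_{i}\Big(\chi_{ia}\,h(x_i,w_a)-(\partial_zh)(x_i,w_a)\,\theta_i\Big)
&=\tau\big(h(z,w_a),\,1+\chi(M_a)\eta\big)_Z\,.
\end{align*}

(3) Let $G_0=\int_{J^I}G$, a rational function of $x$ and $w$.
The top class of $J$ has type $(g,g)$, so $\int_{J^I}P_iG=g\,G_0$.
This factor $g$ and the factor $1-g$ in $\kappa$ add up to $1$, and hence
$$\int_{J^I}(\delta+\kappa)G
=\ell_mG_0+\sum_i\Big(x_i^{m+1}\frac{\partial G_0}{\partial x_i}+(m+1)x_i^m\,G_0\Big)
=\ell_mG_0+\sum_i\frac{\partial}{\partial x_i}\big(x_i^{m+1}G_0\big)\,.$$
A derivative in $x_i$ has residue zero.
The operator $\ell_m$ commutes with the residue,
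since the contours can be kept fixed when $w$ is varied slightly.
\end{proof}

\begin{theorem}\label{theorem equivariant}
Let $E$ be a direct sum of line bundles. For all $m\geqslant0$ and $D\in\D^C$,
$$\big\langle L_m^w(D)\big\rangle_\T=\ell_m\,\langle D\rangle_\T\qquad\text{ in }\C[w]\,.$$
\end{theorem}

\begin{proof}
Let $Z$ be a fixed component. Parts (1) and (2) of Lemma \ref{lemma delta} give
$$(L_m^w(D))_Z\,\Omega_Z=(\delta+\kappa)(D_Z\,\Omega_Z)\,.$$
By part (3), $\Phi_Z$ sends this element to $\ell_m\,\Phi_Z(D_Z\,\Omega_Z)$.
Now sum over $Z$ and use Proposition \ref{proposition residue}.
\end{proof}

\begin{theorem}\label{theorem virasoro}
Let $E$ be any vector bundle on $C$, let $0\leqslant r<\rk(E)$ and let $d$ be any integer. Then
$$\int_{[\quot_{r,d}(E)]^\vir}\xi_{\K^\vee}(L_m(D))=0
\quad\text{ for all } m\geqslant 0,\ D\in\D^C\,.$$
\end{theorem}

\begin{proof}
If $\rk(E)>1$, then $E$ is an extension of a line bundle $M$ by a vector bundle $E'$.
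Multiplying the extension class by $t\in\mathbb A^1$ deforms $E$ to $E'\oplus M$.
Repeating this with $E'$, we reach a sum of line bundles.
These deformations preserve $\langle-\rangle$.
They also preserve $L_m$, which depends only on the rank and degree of $E$.
So we may assume that $E$ is a sum of line bundles.

Put $w=0$ in Theorem \ref{theorem equivariant}.
The left side becomes $\langle L_m(D)\rangle$.
The right side becomes zero, because $\langle D\rangle_\T$ is a polynomial
and the coefficients $w_a^{m+1}$ of $\ell_m$ vanish at $w=0$.
\end{proof}

\begin{remark}
The contribution of a single component $Z$ has in general poles along $w_a=w_b$,
so it cannot be evaluated at $w=0$.
This is why we keep the term $\ell_m$ until the contributions have been added.
\end{remark}

\section{Virtual Intersections on Quot schemes}\label{section intersections}

We finish by noting that two further results of \cite{Ras26} now follow without wall-crossing.
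Let $\epsilon_1,\dots,\epsilon_{2g}$ be a symplectic basis of $H^1(C)$,
with $\epsilon_j\epsilon_{j+g}=\eta$, and write
$$c_l(\K^\vee)=a_l+\sum_{j=1}^{2g}b_l^j\,\epsilon_j+f_l\,\eta\,.$$
The first result is deduced from the constraints by the same induction as in \cite{Ras26}.

\begin{corollary}[{\cite[Theorem 6.3]{Ras26}}]
The Virasoro constraints reduce the virtual integral of any polynomial in the
$a,b$ and $f$-classes to that of a polynomial in the $a$ and $b$-classes.
\end{corollary}

\begin{proof}
By Newton's identities, the $a,b,f$-classes generate the image of $\xi_{\K^\vee}$,
and $\xi_{\K^\vee}(\tau(z^m,\gamma))$ involves only $a$ and $b$-classes
if $\gamma$ has positive degree.
It remains to remove the factors $\tau(z^m,1)$ from a monomial.
Theorem \ref{theorem virasoro} gives
$$N\big\langle\tau(z^m,1)\,D\big\rangle=\langle R_m(D)\rangle
+\Big\langle\Big((1-g)\sum_{s+t=m}\tau(z^s,\eta)\tau(z^t,\eta)
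-\chi(E)\,\tau(z^m,\eta)\Big)D\Big\rangle\,.$$
If $D$ is a monomial, no term on the right has more such factors than $D$.
We conclude by induction on their number.
\end{proof}

The second result concerns subsheaves of rank one,
whose intersection theory was also computed in \cite{Gil11}.
Let $\dim Q=Nd^\vee+\chi(E)+g-1$ be the expected dimension of $\quot_{N-1,d}(E)$.

\begin{corollary}[{\cite[Theorem 6.7]{Ras26}}]
For $0\leqslant s\leqslant\dim Q$ and $1\leqslant j_1<\cdots<j_s\leqslant g$,
$$\int_{[\quot_{N-1,d}(E)]^\vir}a_1^{\dim Q-s}\prod_{t=1}^sb_1^{j_t}b_1^{j_t+g}=N^{g-s}\,.$$
\end{corollary}

\begin{proof}
We may assume that $E$ is split and apply Proposition \ref{proposition residue} with $n=1$.
Write $\beta=\sum_jb^j\epsilon_j$, so that $\theta=\sum_{j=1}^gb^jb^{j+g}$,
and let $\alpha=\prod_tb^{j_t}b^{j_t+g}$.
The component with $I=\{i\}$ contributes the residue at $x=w_i$ of
$$\int_J\alpha\,x^{\dim Q-s}\prod_a(x-w_a)^{-d^\vee-\chi(M_a)}\exp\Big(\frac{\theta}{x-w_a}\Big)\,.$$
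If there is no such component, then $d^\vee+\deg(M_i)<0$,
and this function is regular at $w_i$ because $\theta^{g+1}=0$.
So the sum of the contributions is the contour integral over a large circle.
Letting $w\to0$, we get
$$\res_{x=0}\int_J\alpha\,x^{g-1-s}\exp(N\theta/x)
=N^{g-s}\int_J\alpha\,\frac{\theta^{g-s}}{(g-s)!}
=N^{g-s}\int_J\frac{\theta^g}{g!}=N^{g-s}\,.$$
\end{proof}

\end{document}
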